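\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZFC}{{\rm ZFC}}
\newcommand{\restr}{\upharpoonright}
\newcommand{\cofinal}{{\rm cofinal}}
\newcommand{\Nod}{\mathcal{N}}
\newcommand{\Fam}{\mathcal{F}}
\newcommand{\step}[1]{\xrightarrow{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coroll}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{claim}[theorem]{Claim}

\begin{document}

\title{The Partition Property for Chains of Finite Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jech and Shelah asked whether $\ZFC$ proves that every two-coloring of the triples $x\subsetneq y\subsetneq z$ of finite subsets of $\omega_1$ has a cofinal homogeneous set. We prove that it does, and that the same holds at every regular cardinal, for chains of any finite length and any finite number of colors. More generally, for every regular $\lambda$, every finite Borel coloring of the infinite chains of finite subsets of $\lambda$ has a cofinal homogeneous set.
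\end{abstract}

\maketitle

\section{Introduction}

The partition property carries Ramsey's theorem from the integers to the finite subsets of an infinite cardinal. Given a cardinal $\lambda$ and integers $r,k\geq 2$, we write
$$[\lambda]^{<\omega}\to(\cofinal)^r_k$$
when for every coloring of the chains $x_0\subsetneq\dots\subsetneq x_{r-1}$ of finite subsets of $\lambda$ with $k$ colors, there is a cofinal $H\subseteq[\lambda]^{<\omega}$ all of whose chains of length $r$ have the same color. For $\lambda=\omega$ this follows from Ramsey's theorem, since the initial segments of $\omega$ form a cofinal chain. Jech \cite{Jech} raised the question for pairs and uncountable $\lambda$ in 1973. The first uncountable case was settled much later.

\medskip

\noindent{\bf Theorem:} (Jech and Shelah \cite{JechShelah} 1991) For every finite $k$, we have $[\omega_1]^{<\omega}\to(\cofinal)^2_k$.

\medskip

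On the integers, Ramsey's theorem also has an infinite dimensional form.

\medskip

\noindent{\bf Theorem:} (Galvin and Prikry \cite{GalvinPrikry} 1973) If $[\omega]^\omega$ is partitioned into finitely many Borel pieces, then there is an infinite $X\subseteq\omega$ such that $[X]^\omega$ is included in one piece.

\medskip

At uncountable cardinals, the known positive results on chains longer than two need hypotheses beyond $\ZFC$. We recall the work that is closest to ours.

\begin{enumerate}
\item (Galvin, Jech and Shelah \cite{JechShelah} 1991) Martin's Axiom implies $[\lambda]^{<\omega}\to(\cofinal)^r_k$ for all $r,k$ and all infinite $\lambda<2^{\aleph_0}$.
\item (Jech and Shelah \cite{JechShelah} 1991) The same relations hold for $\lambda=\omega_1$ after adding $\aleph_2$ Cohen reals. Matet \cite{Matet} later studied such relations under hypotheses on the covering number for category.
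\item (Laver, see \cite{JechShelah}) If $\lambda^{\aleph_0}=\lambda$, then some cofinal subset of $[\lambda]^{<\omega}$ carries a two-coloring of its nested pairs with no cofinal homogeneous subset.
\item (Fontanella \cite{Fontanella} 2014) If $\kappa$ is strongly compact and $\nu\geq\kappa$ is regular, then every coloring of the nested pairs of a stationary subset of $[\lambda]^{<\nu}$ with fewer than $\kappa$ colors has a stationary \emph{quasi homogeneous} set. In such a set, any two members have a common upper bound to which both are joined in a fixed color.
\end{enumerate}

Laver's example explains why longer chains are a separate problem. The usual induction on the exponent passes to an end-homogeneous set and applies the previous exponent inside it. Here that set is only known to be cofinal, and a cofinal set may fail the theorem even for pairs. Jech and Shelah \cite[\S5]{JechShelah} asked whether $[\omega_1]^{<\omega}\to(\cofinal)^3_2$ is provable in $\ZFC$ (their Problem 2), and whether $[\lambda]^{<\omega}\to(\cofinal)^r_k$ holds for all infinite $\lambda$ and all $r,k$ (their Problem 4). We solve the first problem, and we solve the second for all regular cardinals.

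\medskip

{\bf Theorem:} If $\lambda$ is regular, then $[\lambda]^{<\omega}\to(\cofinal)^r_k$ for all integers $r,k\geq 2$.

\medskip

This will follow from an extension of the theorem of Galvin and Prikry, also proved in $\ZFC$.

\medskip

{\bf Theorem:} Let $\lambda$ be regular. If the infinite chains $x_0\subsetneq x_1\subsetneq\cdots$ of finite subsets of $\lambda$ are partitioned into finitely many Borel pieces, then there is a cofinal $H\subseteq[\lambda]^{<\omega}$ all of whose infinite chains lie in one piece.

\medskip

\noindent Our argument does not cover singular cardinals.

The proof has two points of contact with Fontanella's work on the strong tree property \cite{Fontanella}, which builds on Magidor and Shelah \cite{MagidorShelah} and Neeman \cite{Neeman}. The first is a loose use of the idea behind quasi homogeneity: a set is controlled through a large family of its possible upper bounds. The second is a resemblance to the way a system is narrowed in \cite[\S6]{Fontanella}. There one descends in a closed forcing, makes one decision for each index set, and keeps a cofinal set of indices on which the decision is constant. We take the families of possible upper bounds themselves as the conditions of a forcing, and a similar narrowing yields a zero-one law for that forcing (Theorem \ref{narrowing}).

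From Jech and Shelah \cite{JechShelah} we take the idea of calling a finite set good when a prescribed behavior is dense among its extensions, and of keeping a cofinal reserve of good sets. The new ingredient is a transfinite hierarchy of goodness, in which a finite set also carries requirements on the future of the reserve. This hierarchy replaces the induction that Laver's example forbids. The treatment of Borel sets follows the combinatorial forcing of Nash-Williams \cite{NashWilliams} and Galvin and Prikry \cite{GalvinPrikry}, and our paths are modeled on the plays of Kastanas' game \cite{Kastanas}.

\section{Preliminaries and Notation}

For $\lambda=\omega$ both theorems follow from that of Galvin and Prikry, applied to the initial segments of $\omega$. So we fix a regular uncountable cardinal $\lambda$ and let $D:=[\lambda]^{<\omega}$. For $a,b\in D$, we write $a\sqsubseteq b$ when $a$ is an initial segment of $b$, possibly equal to $b$.

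A set $H\subseteq[\delta]^{<\omega}$ is \emph{cofinal} in $[\delta]^{<\omega}$ if every finite subset of $\delta$ is included in a member of $H$. If a cofinal set is split into two pieces, then one of them is cofinal. A \emph{chain} is a finite or infinite $\subsetneq$-increasing sequence of members of $D$. Every finite chain in a cofinal subset of $D$ extends to an infinite chain in that subset.

We give $D$ the discrete topology and $D^\omega$ the product topology. The \emph{Borel} sets form the least $\sigma$-algebra containing the open sets. The infinite chains form a closed subset of $D^\omega$, so a Borel set of chains is Borel in $D^\omega$. The letter $\sigma$ ranges over $D^{<\omega}$.

\begin{notation}
We fix an enumeration $\langle z_\alpha;\ \alpha<\lambda\rangle$ of $D$ in which every set appears cofinally often.
\end{notation}

All classes below are definable from parameters, so statements about arbitrary classes are theorem schemes of $\ZFC$.

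\section{States}\label{sec:states}

We will build the homogeneous set one element at a time. A \emph{node} describes a possible initial segment of a future element $y$, and a \emph{family} is a cofinal reserve of nodes. A \emph{commitment} restricts both $y$ and the family that will be in force once $y$ has been chosen.

\begin{definition}
By recursion on the ordinal $\eta$, we define the following sets.
\begin{enumerate}
\item $\Nod_\eta$ is the set of pairs $p=(a_p,g_p)$, where $a_p\in D$ and $g_p$ is a finite set of commitments of order less than $\eta$.
\item $\Fam_\eta$ is the set of all $s\subseteq\Nod_\eta$ of size less than $\lambda$ such that $\{a_p;\ p\in s\}$ is a cofinal subset of $[\delta]^{<\omega}$ for some infinite ordinal $\delta<\lambda$. This ordinal is unique and is denoted by $\delta_s$.
\item A \emph{commitment of order $\eta$} is a pair $(\eta,\Sigma)$ with $\Sigma\subseteq D\times\Fam_\eta$.
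\end{enumerate}
A \emph{node} is a member of some $\Nod_\eta$, and a \emph{family} is a member of some $\Fam_\eta$. We call $a_p$ the \emph{root} of $p$.
\end{definition}

We denote by $p|\eta$ the node obtained from $p$ by deleting the commitments of order $\geq\eta$, and we let $s|\eta:=\{p|\eta;\ p\in s\}$.

\begin{definition}
Let $p,q$ be nodes and let $s,t$ be families.
\begin{enumerate}
\item $q\leq p$ if $a_p\sqsubseteq a_q$ and $g_p\subseteq g_q$.
\item $q$ \emph{lies over} $s$ if there is $p\in s$ with $a_q\cap\delta_s=a_p$ and $g_p\subseteq g_q$. In this case $q\leq p$.
\item $t\leq s$ if $\delta_s\leq\delta_t$ and every node of $t$ lies over $s$.
\item $t\leq^*s$ if $\delta_s\leq\delta_t$ and there is a finite $z\subseteq\delta_t$ such that every node of $t$ whose root includes $z$ lies over $s$.
\end{enumerate}
\end{definition}

The three orderings are reflexive and transitive. For $\leq^*$, if $z'$ witnesses $u\leq^*t$ and $z$ witnesses $t\leq^*s$, then $z\cup z'$ witnesses $u\leq^*s$. They are all preserved by the operation $|\eta$, and we always have $s\leq s|\eta$.

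\begin{definition}
Let $y\in D$ and let $v$ be a family. We say that $y$ \emph{fulfills} the commitment $(\eta,\Sigma)$ \emph{in $v$} if there is $t$ with $(y,t)\in\Sigma$ and $v\leq^*t$. We say that $y$ \emph{realizes} the node $p$ \emph{in $v$} if $a_p\sqsubseteq y$ and $y$ fulfills in $v$ every commitment of $p$.
\end{definition}

If $y$ realizes $q$ in $v$, and if $q\leq p$ and $v'\leq^*v$, then $y$ realizes $p$ in $v'$.

The next definition is the central one. It asks that the commitments of order $\eta$ can still be fulfilled after any admissible strengthening of the part of order less than $\eta$.

\begin{definition}\label{good}
A node $p$ is \emph{good over} a family $s$ if the following condition holds for every $\eta$ that is the order of a commitment of $p$.
\begin{itemize}
\item[$(G_\eta)$] For every $\eta$-position $(q,u)$ with $q\leq p|\eta$ and $u\leq^*s|\eta$, there are $y\in D$ and an $\eta$-state $v\leq^*u$ such that, in $v$, the set $y$ realizes $q$ and fulfills all the commitments of $p$ of order $\eta$.
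\end{itemize}
A \emph{state} is a family $s$ all of whose nodes are good over $s$. A \emph{position} is a pair $(q,u)$ where $u$ is a state and $q$ is good over $u$. An \emph{$\eta$-state} is a state in $\Fam_\eta$, and an \emph{$\eta$-position} is a position in $\Nod_\eta\times\Fam_\eta$.
\end{definition}

This is a recursion on $\eta$, because the notions of $\eta$-state and $\eta$-position involve only the conditions $(G_\zeta)$ with $\zeta<\eta$. A node without commitments is good over every family. In particular, $\{(a,\emptyset);\ a\in[\omega]^{<\omega}\}$ is a state.

\begin{lemma}\label{persistence}
Let $p$ be good over $s$.
\begin{enumerate}
\item For every $\eta$, the node $p|\eta$ is good over $s|\eta$.
\item If $a_p\sqsubseteq a$ and $w\leq^*s$, then $(a,g_p)$ is good over $w$.
\item Suppose that $q\in\Nod_\eta$ is good over $t$ and $q\leq p|\eta$. Then $(a_q,g_q\cup g_p)$ is good over every family $w$ such that $w\leq^*s$ and $w\leq^*t$.
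\end{enumerate}
\end{lemma}

\begin{proof}
Condition $(G_\zeta)$ for $(p,s)$ depends only on $p|(\zeta+1)$ and $s|\zeta$. This gives (1).

Moreover, $(G_\zeta)$ passes from $(p,s)$ to $(p',w)$ whenever $p'\leq p$, $w\leq^*s$, and $p'$ has the same commitments of order $\zeta$ as $p$. Indeed, every position to be considered for $(p',w)$ is among those considered for $(p,s)$. This gives (2).

For (3), let $p':=(a_q,g_q\cup g_p)$, so that $p'\leq p$ and $p'\leq q$. If $\zeta<\eta$, then $p'$ has the same commitments of order $\zeta$ as $q$, and we apply the previous remark to $(q,t)$. If $\zeta\geq\eta$, then $p'$ has the same commitments of order $\zeta$ as $p$, and we apply the remark to $(p,s)$.
\end{proof}

It follows that $s|\eta$ is an $\eta$-state whenever $s$ is a state. It also follows that a subset of a state $w$ is a state, provided that its roots are cofinal in $[\delta_w]^{<\omega}$.

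An \emph{extension} of a state $s$ is a state $s'\leq s$. Two states are \emph{compatible} if they have a common extension. If $w,s,t$ are states with $w\leq^*s$ and $w\leq^*t$, then $s$ and $t$ are compatible, since the nodes of $w$ that lie over both form a common extension.

\begin{lemma}\label{amalgamation}(Amalgamation Lemma)
Let $s$ be a state, let $t$ be an $\eta$-state with $t\leq^*s|\eta$, and let $\delta<\lambda$. There is a state $u$ such that
\begin{enumerate}
\item $u\leq s$, $u\leq t$ and $\delta_u>\max(\delta,\delta_s)$;
\item $s\cup u$ is a state, $s\cup u\leq s$ and $s\cup u\leq^*u$;
\item every commitment occurring in $u$ occurs in $s$ or in $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\delta'<\lambda$ above $\delta$ and $\delta_t$. Let $u$ consist of the nodes $(a_q\cup b,\ g_q\cup g_p)$ such that
\begin{itemize}
\item $p\in s$, $q\in t$, $a_q\cap\delta_s=a_p$ and $g_{p|\eta}\subseteq g_q$;
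\item $b$ is a finite subset of $[\delta_t,\delta')$.
\end{itemize}
Since $t\leq^*s|\eta$, the roots of these nodes are cofinal in $[\delta']^{<\omega}$. So $u$ is a family, and it clearly satisfies (1) and (3). By parts (3) and (2) of Lemma \ref{persistence}, every node of $u$ is good over $u$.

The set $s\cup u$ is a family with $\delta_{s\cup u}=\delta'$, and $s\cup u\leq s$. Its nodes whose root contains the ordinal $\delta_s$ belong to $u$, so $s\cup u\leq^*u$. By Lemma \ref{persistence}(2), the nodes of $s$ and those of $u$ are good over $s\cup u$.
\end{proof}

\begin{definition}
A \emph{tower} is a sequence $\langle s_\alpha;\ \alpha<\gamma\rangle$ with $\gamma\leq\lambda$ such that
\begin{enumerate}
\item $s_0$ is a state;
\item each $s_{\alpha+1}$ is a state with $s_\alpha\subseteq s_{\alpha+1}$, $s_{\alpha+1}\leq s_\alpha$ and $\delta_{s_\alpha}<\delta_{s_{\alpha+1}}$;
\item $s_\beta=\bigcup_{\alpha<\beta}s_\alpha$ for limit $\beta$.
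\end{enumerate}
\end{definition}

The next lemma shows that a tower can always be continued at limit stages below $\lambda$.

\begin{lemma}\label{towers}
Every term of a tower is a state, and $s_\beta\leq s_\alpha$ whenever $\alpha\leq\beta$.
\end{lemma}

\begin{proof}
We argue by induction on $\beta$; only the limit case needs a proof. As $\lambda$ is regular, $s_\beta$ is a family with $\delta_{s_\beta}=\sup_{\alpha<\beta}\delta_{s_\alpha}$. Let $\alpha<\beta$ and $p\in s_\beta$, say $p\in s_{\alpha'}$ with $\alpha\leq\alpha'<\beta$. Since $s_{\alpha'}\leq s_\alpha$, the node $p$ lies over $s_\alpha$. So $s_\beta\leq s_\alpha$ for all $\alpha<\beta$. Each node of $s_\beta$ is good over some $s_\alpha$ with $\alpha<\beta$, hence over $s_\beta$.
\end{proof}

\begin{lemma}\label{realization}
If $(p,s)$ is an $\eta$-position, then there are $y\in D$ and an $\eta$-state $v\leq s$ such that $y$ realizes $p$ in $v$.
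\end{lemma}

\begin{proof}
If $g_p$ is empty, take $y=a_p$ and $v=s$. Otherwise, let $\zeta<\eta$ be the largest order of a commitment of $p$. By Lemma \ref{persistence}(1), the pair $(p|\zeta,s|\zeta)$ is a $\zeta$-position. So $(G_\zeta)$ gives $y$ and a $\zeta$-state $t\leq^*s|\zeta$ such that $y$ realizes $p$ in $t$. The Amalgamation Lemma gives an $\eta$-state $v$ extending both $s$ and $t$.
\end{proof}

The states form a proper class. The last two lemmas of this section allow us to work with sets of states.

\begin{lemma}\label{closure}
Let $f$ be a class function assigning an ordinal to each state and to each position. There are arbitrarily large $\eta$ such that $f$ maps all $\eta$-states and all $\eta$-positions below $\eta$.
\end{lemma}

\begin{proof}
Starting from any ordinal, build an increasing sequence $\langle\eta_\xi;\ \xi<\lambda\rangle$ such that $f$ maps the $\eta_\xi$-states and the $\eta_\xi$-positions below $\eta_{\xi+1}$. Let $\eta$ be its supremum. Fewer than $\lambda$ commitments occur in a state or a position. So every $\eta$-state or $\eta$-position is an $\eta_\xi$-state or an $\eta_\xi$-position for some $\xi<\lambda$.
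\end{proof}

A class of states is \emph{dense} if every state has an extension in it. A state \emph{meets} a set $E$ of states if it extends a member of $E$. The set $E$ is \emph{predense} if the states that meet it form a dense class. Given finitely many predense sets, the states that meet all of them form a dense class.

\begin{lemma}\label{predense}
Every dense class $\mathcal D$ of states has a predense subset.
\end{lemma}

\begin{proof}
By Lemma \ref{closure}, there is $\eta$ such that every $\eta$-state has an extension in $E:=\mathcal D\cap\Fam_\eta$. Given any state $s$, take $t\in E$ with $t\leq s|\eta$. By the Amalgamation Lemma, $s$ and $t$ have a common extension.
\end{proof}

\section{The Narrowing Theorem}

We now describe what it means to choose a new element in accordance with a state.

\begin{notation}
For states $s,v$ and $y\in D$, we write $s\step{y}v$ when $v\leq^*s$ and $y$ realizes in $v$ some node of $s$.
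\end{notation}

The following monotonicity will be used without mention. If $s\step{y}v$, and if $s_0,v'$ are states with $s\leq s_0$ and $v'\leq^*v$, then $s_0\step{y}v'$.

\begin{theorem}\label{narrowing}(Narrowing Theorem)
Let $\Gamma$ be a class of pairs $(y,t)$, where $y\in D$ and $t$ is a state. Every state $s$ has an extension $s'$ that satisfies one of the following.
\begin{enumerate}
\item[(a)] There is a set $\Sigma\subseteq\Gamma$ such that whenever $s'\step{y}v$, there is $t$ with $(y,t)\in\Sigma$ and $v\leq^*t$.
\item[(b)] Whenever $s'\step{y}v$ and $(y,t)\in\Gamma$, the states $v$ and $t$ are incompatible.
\end{enumerate}
\end{theorem}

\begin{proof}
Call a position $(q,u)$ \emph{live} if there are $(y,t)\in\Gamma$ and a state $v$ such that $v\leq^*u$, $v\leq^*t$, and $y$ realizes $q$ in $v$. Otherwise call it \emph{dead}. By Lemma \ref{closure}, fix $\eta$ such that $s$ is an $\eta$-state and every live $\eta$-position has witnesses $t,v$ in $\Fam_\eta$. Let $\Sigma:=\Gamma\cap(D\times\Fam_\eta)$.

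We first make one decision for each $z_\beta$. We build a tower $\langle s_\beta;\ \beta<\lambda\rangle$ of $\eta$-states with $s_0=s$, together with $\eta$-positions $(q_\beta,u_\beta)$. We write $\delta_\beta$ for $\delta_{s_\beta}$. Given $s_\beta$, choose $p\in s_\beta$ whose root includes $z_\beta\cap\delta_\beta$, and let
$$p_\beta:=(a_p\cup\{\delta_\beta\},\ g_p).$$
This node is good over $s_\beta$. There are two cases.
\begin{itemize}
\item If there is a dead $\eta$-position $(q,u)$ with $q\leq p_\beta$ and $u\leq^*s_\beta$, let $(q_\beta,u_\beta)$ be one, and say that $\beta$ has \emph{type $0$}.
\item Otherwise, let $(q_\beta,u_\beta):=(p_\beta,s_\beta)$, and say that $\beta$ has \emph{type $1$}.
\end{itemize}
In both cases $a_{q_\beta}\cap\delta_\beta=a_p$, so $q_\beta$ lies over $s_\beta$. Apply the Amalgamation Lemma to $s_\beta$ and $u_\beta$. Part (2) of that lemma gives an $\eta$-state $s_{\beta+1}$ that continues the tower and satisfies
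$$s_{\beta+1}\leq^*u_\beta\qquad\text{and}\qquad a_{q_\beta}\subseteq\delta_{\beta+1}.$$

Next we pass to a cofinal set on which the decision is constant. Since $\lambda$ is regular and uncountable, there is a limit ordinal $\gamma<\lambda$ with the following property: for all $\alpha<\gamma$, every finite subset of $\delta_\alpha$ equals $z_\beta$ for some $\beta\in[\alpha,\gamma)$. The roots of the nodes $q_\beta$, for $\beta<\gamma$, are then cofinal in $[\delta_\gamma]^{<\omega}$. Hence there is $i<2$ such that
$$w:=\{q_\beta;\ \beta<\gamma\text{ and $\beta$ has type }i\}$$
is a family with $\delta_w=\delta_\gamma$.

\begin{claim}
The family $w$ is an $\eta$-state, $w\leq s$, and $w\leq^*u_\beta$ for every $\beta<\gamma$.
\end{claim}

\begin{proof}
By Lemma \ref{towers}, the node $q_\beta$ lies over $s_\alpha$ for every $\alpha\leq\beta$. In particular, $w\leq s$. If $\alpha<\gamma$ and $\delta_\alpha\in a_{q_\beta}$, then $\alpha\leq\beta$, because $a_{q_\beta}\subseteq\delta_{\beta+1}$. Thus $\{\delta_\alpha\}$ witnesses $w\leq^*s_\alpha$. It follows that $w\leq^*s_{\beta+1}\leq^*u_\beta$ for all $\beta<\gamma$. As $q_\beta$ is good over $u_\beta$, it is good over $w$.
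\end{proof}

Suppose that $i=0$. We show that $s':=w$ satisfies (b). Let $w\step{y}v$, so that $y$ realizes in $v$ some $q_\beta$ with $\beta$ of type $0$. If $(y,t)\in\Gamma$ and $v'$ were a common extension of $v$ and $t$, then $y,t,v'$ would witness that $(q_\beta,u_\beta)$ is live. This contradicts the choice of that position.

Suppose that $i=1$. Let $s'$ be obtained by adding the commitment $(\eta,\Sigma)$ to every node of $w$. Then $s'\leq w$ and $s'|\eta=w$. We check that $s'$ is a state. Consider the node obtained from $q_\beta=p_\beta$, where $\beta$ has type $1$. The required conditions $(G_\zeta)$ with $\zeta<\eta$ hold because $q_\beta$ is good over $w$. For $(G_\eta)$, let $(q,u)$ be an $\eta$-position with $q\leq p_\beta$ and $u\leq^*w$. Then $u\leq^*s_\beta$, so $(q,u)$ is live, and it has witnesses $y,t,v$ with $t,v\in\Fam_\eta$. Thus $v\leq^*u$ is an $\eta$-state in which $y$ realizes $q$ and fulfills $(\eta,\Sigma)$, as required.

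Finally, every node of $s'$ carries the commitment $(\eta,\Sigma)$, so $s'$ satisfies (a).
\end{proof}

\section{Plans}

The Narrowing Theorem controls a single step. In this section we use it to control infinite sequences of steps.

\begin{definition}
A \emph{plan} is a sequence $E=\langle E_\sigma;\ \sigma\in D^{<\omega}\rangle$ of predense sets of states.
\begin{enumerate}
\item An \emph{$E$-path} is a pair $(\vec x,\langle s_m\rangle_{m\geq n})$, where $\vec x\in D^\omega$ and $n<\omega$, such that for every $m\geq n$ the state $s_m$ meets $E_{\vec x\restr m}$ and $s_m\step{x_m}s_{m+1}$. We call $\vec x$ its \emph{outcome}.
\item This path \emph{starts at} $(\sigma,t)$ if $\sigma=\vec x\restr n$ and $s_n\leq t$.
\item $E$ \emph{decides} a set $B\subseteq D^\omega$ if for every $\sigma$ and every $t\in E_\sigma$, the outcomes of the $E$-paths starting at $(\sigma,t)$ are either all in $B$ or all outside $B$.
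\end{enumerate}
\end{definition}

Deleting finitely many of the first states from a path leaves a path with the same outcome. We are going to show that every Borel set is decided by some plan. The next lemma handles open sets and countable unions at once.

\begin{lemma}\label{open}
Let $B\subseteq D^\omega$, let $C$ be a plan, and let $\langle F_\sigma;\ \sigma\in D^{<\omega}\rangle$ be a sequence of sets of states. Assume that for every $C$-path $(\vec x,\langle s_m\rangle_{m\geq n})$,
$$\vec x\in B\iff s_m\text{ meets }F_{\vec x\restr m}\text{ for some }m\geq n.$$
Then some plan decides $B$.
\end{lemma}

\begin{proof}
We define sets $A_\eta$ by recursion on $\eta$. We put $(\sigma,t)\in A_\eta$ when $t$ is an $\eta$-state and at least one of the following holds:
\begin{itemize}
\item $t$ meets $F_\sigma$;
\item whenever $t\step{y}v$, there are $\zeta<\eta$ and $t'$ such that $(\sigma^\frown y,t')\in A_\zeta$ and $v\leq^*t'$.
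\end{itemize}
For a state $s$, let $\rho(\sigma,s)$ be the least $\eta$ such that $s$ is compatible with some $t$ with $(\sigma,t)\in A_\eta$. Let $\rho(\sigma,s):=\infty$ if there is no such $\eta$. Extending $s$ cannot decrease $\rho(\sigma,s)$. If $s$ meets $F_\sigma$, then $(\sigma,s)\in A_\eta$ for all large $\eta$, so $\rho(\sigma,s)<\infty$.

Say that $s$ is \emph{settled at $\sigma$} if $s$ meets $C_\sigma$ and one of the following holds:
\begin{enumerate}
\item[(i)] $\rho(\sigma,s)=\eta<\infty$, and $s\leq t$ for some $t$ with $(\sigma,t)\in A_\eta$;
\item[(ii)] $\rho(\sigma,s)=\infty$, and $\rho(\sigma^\frown y,v)=\infty$ whenever $s\step{y}v$.
\end{enumerate}
An extension of a state that is settled at $\sigma$ is again settled at $\sigma$, with the same value of $\rho$.

\begin{claim}
For every $\sigma$, the states that are settled at $\sigma$ form a dense class.
\end{claim}

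\begin{proof}
It suffices to consider a state $s$ that meets $C_\sigma$. If $\rho(\sigma,s)=\eta<\infty$, take $t$ compatible with $s$ such that $(\sigma,t)\in A_\eta$. Any common extension of $s$ and $t$ satisfies (i).

If $\rho(\sigma,s)=\infty$, apply the Narrowing Theorem to $s$ and
$$\Gamma:=\{(y,t);\ (\sigma^\frown y,t)\in A_\zeta\text{ for some }\zeta\},$$
and let $s'$ be the resulting extension. In case (a), since $\Sigma$ is a set, we would have $(\sigma,s')\in A_\eta$ for all large $\eta$. This contradicts $\rho(\sigma,s)=\infty$. So (b) holds, and $s'$ satisfies (ii).
\end{proof}

By Lemma \ref{predense}, choose for each $\sigma$ a predense set $E_\sigma$ of states that are settled at $\sigma$. We show that the plan $E$ decides $B$. Let $t\in E_\sigma$, and let $(\vec x,\langle s_m\rangle_{m\geq n})$ be an $E$-path starting at $(\sigma,t)$. Each $s_m$ is settled at $\vec x\restr m$, so this is also a $C$-path. Put $\rho_m:=\rho(\vec x\restr m,s_m)$, and note that $\rho_n=\rho(\sigma,t)$.

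If $\rho(\sigma,t)=\infty$, then (ii) gives $\rho_m=\infty$ for all $m\geq n$. Hence no $s_m$ meets $F_{\vec x\restr m}$, and $\vec x\notin B$.

If $\rho(\sigma,t)<\infty$, suppose toward a contradiction that $\vec x\notin B$, so that no $s_m$ meets $F_{\vec x\restr m}$. Assume that $\rho_m<\infty$. By (i), there is $t_m\geq s_m$ with $(\vec x\restr m,t_m)\in A_{\rho_m}$. The state $t_m$ does not meet $F_{\vec x\restr m}$, and $t_m\step{x_m}s_{m+1}$. By the definition of $A_{\rho_m}$, there are $\zeta<\rho_m$ and $t'$ such that $(\vec x\restr(m+1),t')\in A_\zeta$ and $s_{m+1}\leq^*t'$. Therefore $\rho_{m+1}<\rho_m$. This produces an infinite decreasing sequence of ordinals, which is impossible.

Thus $\vec x\in B$ if and only if $\rho(\sigma,t)<\infty$, and the latter condition does not depend on the path.
\end{proof}

\begin{theorem}\label{borel}
Every Borel subset of $D^\omega$ is decided by some plan.
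\end{theorem}

\begin{proof}
A plan that decides a set also decides its complement. So it is enough to treat open sets and countable unions.

Let $B$ be open. For every $\sigma$, let $C_\sigma$ be the set of all $0$-states. Every state $s$ meets this set, because $s\leq s|0$. Let $F_\sigma:=C_\sigma$ if all the members of $D^\omega$ extending $\sigma$ are in $B$, and let $F_\sigma:=\emptyset$ otherwise. The hypothesis of Lemma \ref{open} is then satisfied.

Now let $B=\bigcup_{i<\omega}B_i$, where the plan $E^i$ decides $B_i$. Let $P^i_\sigma$ be the set of all $t\in E^i_\sigma$ such that every $E^i$-path starting at $(\sigma,t)$ has its outcome in $B_i$. By Lemma \ref{predense}, let $C_\sigma$ be a predense set of states that meet $E^i_\sigma$ for all $i\leq|\sigma|$. Put
$$F_\sigma:=\bigcup_{i\leq|\sigma|}P^i_\sigma.$$
Consider a $C$-path $(\vec x,\langle s_m\rangle_{m\geq n})$. For $m\geq\max(n,i)$, its tail from $m$ on is an $E^i$-path. So if $s_m$ meets $P^i_{\vec x\restr m}$ for some $m\geq n$ and $i\leq m$, then $\vec x\in B_i$.

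Conversely, suppose that $\vec x\in B_i$. Let $m:=\max(n,i)$, and take $t\in E^i_{\vec x\restr m}$ with $s_m\leq t$. One $E^i$-path starting at $(\vec x\restr m,t)$ has its outcome in $B_i$, hence all of them do. Thus $t\in P^i_{\vec x\restr m}$, and $s_m$ meets $F_{\vec x\restr m}$. So Lemma \ref{open} applies again.
\end{proof}

\section{The Partition Property at Regular Cardinals}

It remains to build one cofinal set whose chains all follow a given plan.

\begin{lemma}\label{construction}
For every plan $E$, there are a cofinal $H\subseteq D$ and a state $w_0$ with the following property. For every infinite chain $\vec x$ in $H$, there is an $E$-path $(\vec x,\langle s_m\rangle_{m\geq0})$ with $s_0=w_0$.
\end{lemma}

\begin{proof}
Fix $\eta$ such that all the members of all the sets $E_\sigma$ are $\eta$-states. Every $\eta$-state has an extension that is an $\eta$-state and meets a given $E_\sigma$: take any extension that meets $E_\sigma$ and apply $|\eta$ to it.

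We build a tower $\langle w_\alpha;\ \alpha<\lambda\rangle$ of $\eta$-states, together with nodes $p_\alpha\in w_\alpha$, sets $y_\alpha\in D$ and $\eta$-states $u_\alpha$. We write $\delta_\alpha$ for $\delta_{w_\alpha}$. Let $w_0$ be an $\eta$-state that meets $E_\emptyset$.

Given $w_\alpha$, choose $p_\alpha\in w_\alpha$ whose root includes $z_\alpha\cap\delta_\alpha$. The node $(a_{p_\alpha}\cup\{\delta_\alpha\},g_{p_\alpha})$ is good over $w_\alpha$. By Lemma \ref{realization}, some $y_\alpha$ realizes it in an $\eta$-state $v\leq w_\alpha$. In particular,
\begin{equation}\label{fresh}
y_\alpha\cap\delta_\alpha=a_{p_\alpha}\qquad\text{and}\qquad\delta_\alpha\in y_\alpha.
\end{equation}
Since $y_\alpha$ is finite, only finitely many chains have $y_\alpha$ as their last term. By extending $v$, we may assume that it meets $E_\sigma$ for every such chain $\sigma$. Apply the Amalgamation Lemma to $w_\alpha$ and $v$ to get an $\eta$-state $u_\alpha$ extending both, with $y_\alpha\subseteq\delta_{u_\alpha}$. Put
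$$w_{\alpha+1}:=w_\alpha\cup u_\alpha.$$
This continues the tower, and $w_{\alpha+1}\leq^*u_\alpha$. Note that $y_\alpha$ realizes $p_\alpha$ in $u_\alpha$, and that $y_\alpha\subseteq\delta_{\alpha+1}$.

Let $H:=\{y_\alpha;\ \alpha<\lambda\}$. Every $z\in D$ equals $z_\alpha$ for some $\alpha$ with $z\subseteq\delta_\alpha$, and then $z\subseteq y_\alpha$. So $H$ is cofinal.

\begin{claim}\label{arrows}
For every $\beta<\lambda$, we have $w_0\step{y_\beta}u_\beta$. If $y_\alpha\subsetneq y_\beta$, then $u_\alpha\step{y_\beta}u_\beta$.
\end{claim}

\begin{proof}
By construction $w_\beta\step{y_\beta}u_\beta$, and $w_\beta\leq w_0$. This gives the first assertion.

Assume that $y_\alpha\subsetneq y_\beta$. Then $\delta_\alpha\in y_\beta\subseteq\delta_{\beta+1}$ and $\alpha\neq\beta$, so $\alpha<\beta$. By \eqref{fresh}, we have $\delta_\alpha\in a_{p_\beta}$. Since $w_\beta\leq w_{\alpha+1}$, there is $p\in w_{\alpha+1}$ with $p_\beta\leq p$ and $a_p=a_{p_\beta}\cap\delta_{\alpha+1}$. The root of $p$ contains $\delta_\alpha$, so $p\notin w_\alpha$, and hence $p\in u_\alpha$. Now $y_\beta$ realizes $p$ in $u_\beta$, and $u_\beta\leq w_\beta\leq w_{\alpha+1}\leq^*u_\alpha$.
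\end{proof}

Let $\vec x$ be an infinite chain in $H$, say $x_m=y_{\alpha_m}$. Put $s_0:=w_0$ and $s_{m+1}:=u_{\alpha_m}$. The sequence $\vec x\restr(m+1)$ is a chain whose last term is $y_{\alpha_m}$, so $s_{m+1}$ meets $E_{\vec x\restr(m+1)}$. By Claim \ref{arrows}, we have $s_m\step{x_m}s_{m+1}$ for all $m$. Hence this is an $E$-path.
\end{proof}

We can now prove the results stated in the introduction.

\begin{theorem}\label{main}
Let $\lambda$ be a regular cardinal, and let $B_0,\dots,B_{k-1}$ be a partition of the infinite chains of $[\lambda]^{<\omega}$ into Borel sets. There are $i<k$ and a cofinal $H\subseteq[\lambda]^{<\omega}$ such that every infinite chain in $H$ belongs to $B_i$.
\end{theorem}

\begin{proof}
As noted in \S2, we may assume that $\lambda$ is uncountable. By Theorem \ref{borel}, fix for each $i<k$ a plan $E^i$ that decides $B_i$. Let $E_\sigma$ be a predense set of states that meet $E^i_\sigma$ for all $i<k$. Every $E$-path is then an $E^i$-path for each $i$. Let $H$ and $w_0$ be given by Lemma \ref{construction} for $E$.

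Take any infinite chain in $H$, and let $B_i$ be the piece containing it. The state $w_0$ meets $E_\emptyset$, so $w_0\leq t$ for some $t\in E^i_\emptyset$. Every infinite chain in $H$ is the outcome of an $E^i$-path starting at $(\emptyset,t)$. One of these outcomes lies in $B_i$, so all of them do.
\end{proof}

\begin{coroll}\label{finite}
If $\lambda$ is regular, then $[\lambda]^{<\omega}\to(\cofinal)^r_k$ for all integers $r,k\geq2$. In particular, $[\omega_1]^{<\omega}\to(\cofinal)^3_2$.
\end{coroll}

\begin{proof}
Give each infinite chain the color of its first $r$ terms. The color classes are Borel, so Theorem \ref{main} applies. Every chain of length $r$ in the resulting cofinal set extends to an infinite chain in that set.
\end{proof}

The case of open sets gives a statement in which the length of the chains is allowed to vary.

\begin{coroll}
Let $\lambda$ be regular and let $\mathcal X$ be any set of finite chains of $[\lambda]^{<\omega}$. There is a cofinal $H\subseteq[\lambda]^{<\omega}$ such that either no chain in $H$ belongs to $\mathcal X$, or every infinite chain in $H$ has an initial segment in $\mathcal X$.
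\end{coroll}

\begin{proof}
The infinite chains with an initial segment in $\mathcal X$ form a relatively open set. Apply Theorem \ref{main} to this set and its complement, and use again that finite chains in $H$ extend to infinite ones.
\end{proof}

\section{Conclusions}

We have shown in $\ZFC$ that the finite subsets of a regular cardinal satisfy Ramsey's theorem in every finite dimension, as well as the theorem of Galvin and Prikry. Some restriction on the partition is needed in Theorem \ref{main}. To see this, view infinite chains as sets, choose a representative in each class modulo finite difference, and color a chain by the parity of the size of its symmetric difference with its representative. Deleting the first term of a chain then changes its color. By Laver's example, one also cannot replace $[\lambda]^{<\omega}$ by an arbitrary cofinal subset.

The regularity of $\lambda$ is used to continue towers through limit stages and to find the ordinal $\gamma$ in the Narrowing Theorem. We do not know whether $\ZFC$ proves $[\lambda]^{<\omega}\to(\cofinal)^r_k$ for singular $\lambda$ and $r\geq3$. The first case of this remaining part of Problem 4 of Jech and Shelah is $[\aleph_\omega]^{<\omega}\to(\cofinal)^3_2$.

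\end{document}
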